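\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathrsfs,relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SM}{\mathscr{M}}
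\newcommand{\SQ}{\mathscr{Q}}
\newcommand{\SW}{\mathscr{W}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\ds}{\dot{\sigma}}
\newcommand{\QSyn}{\mathbf{QSyn}}
\newcommand{\QRSP}{\mathbf{QRSPerfd}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Win}{Win}

\title{Deformations of Prismatic $(G,\mu)$-Displays via Witt Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hedayatzadeh and Partofard on deformations of adjoint-nilpotent prismatic higher $(G,\mu)$-displays along first-order thickenings of quasi-syntomic rings. We show that the map from the initial prism of a quasi-regular semiperfectoid ring to its Witt vectors is a morphism of frames, and that it is surjective locally in the quasi-syntomic topology. The theorem then follows by applying one lifting lemma twice.
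\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of Grothendieck and Messing \cite{Me}, lifting a $p$-divisible group along a square-zero thickening amounts to lifting its Hodge filtration. Zink proved the same statement for nilpotent displays by a computation with Witt vectors \cite{Zi}. B\"ultel \cite{Bu}, B\"ultel--Pappas \cite{BP} and Lau \cite{La21} extended the theory to displays with $G$-structure, where nilpotence is replaced by \emph{adjoint-nilpotence}.

Over quasi-syntomic rings, Ansch\"utz and Le Bras classified $p$-divisible groups using prisms in place of Witt vectors \cite{AL}. Hedayatzadeh and Partofard defined a group-theoretic version of their objects, the \emph{prismatic higher $(G,\mu)$-displays}, and established a Grothendieck--Messing theorem for them \cite[Theorems 0.1 and 7.6]{HP}. Related results over complete regular local rings are due to Ito \cite{It}.

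The purpose of this paper is to give a simpler proof of the theorem of \cite{HP}. As in the introduction of that paper, $G$ is a reductive group over $\BZ_p$ and $\mu$ is a minuscule cocharacter. We allow $\mu$ to be defined over any finite unramified extension $\BZ_q$, and $p$ to be any prime.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $f:S'\onto S$ be a first-order thickening of quasi-syntomic $\BZ_q$-algebras. Let $\CD$ be an adjoint-nilpotent prismatic higher $(G,\mu)$-display over $S$, with Hodge filtration $\SQ(\CD)\subset\SM(\CD)$. The $G$-torsor $\SM(\CD)$ has a canonical lift $\SM_f(\CD)$ to $S'$, and taking Hodge filtrations is a natural bijection from the isomorphism classes of deformations of $\CD$ along $f$ to the lifts of $\SQ(\CD)$ in $\SM_f(\CD)$.
\end{thm}

Zink's method requires a surjection of frames, and the map $\prism_{S'}\to\prism_S$ attached to a thickening of quasi-regular semiperfectoid rings is usually not one. We know of two earlier ways around this. The argument of \cite{HP} reduces to an explicit thickening by Andr\'e's lemma and a K\"unneth formula, runs an induction over truncations of auxiliary frames, and removes a flatness hypothesis by cosimplicial resolutions. Gardner and Madapusi \cite[Theorem G]{GM} pass to animated rings and animated frames, where surjectivity can be arranged. Their theorem is much more general, and its proof rests on derived deformation theory and the syntomification.

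We do not study the map $\prism_{S'}\to\prism_S$ at all. Instead we compare each of the two prisms with the Witt vectors, for which $W(S')\to W(S)$ is surjective.

\begin{thm}[Theorem \ref{comparison}]\label{introcomp}
Over quasi-syntomic $\BZ_q$-algebras, the canonical maps $\rho:\prism_S\to W(S)$ induce an equivalence between adjoint-nilpotent prismatic higher $(G,\mu)$-displays and adjoint-nilpotent Witt $(G,\mu)$-displays.
\end{thm}

Here is the plan. A geometric series shows that a locally surjective morphism of frames with the same quotient ring does not change the stack of adjoint-nilpotent windows (Proposition \ref{invariance}). To apply this to $\rho$ we need two facts. First, $\rho$ respects the divided Frobenius (Lemma \ref{rhoframe}). This follows from the identity $V(a)b=V(aF(b))$. Second, $\rho$ is locally surjective (Lemma \ref{rhosurj}). A preimage of a given Witt vector is obtained from a solution of an infinite recursion, and adjoining a solution freely to a perfect prism is faithfully flat. This proves Theorem \ref{introcomp}. A second application of Proposition \ref{invariance}, now to $W(S')\to W(S)$, gives Theorem \ref{intromain}.

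Beyond the basic theory of perfect prisms, all we use about $\prism_S$ is that it exists, is complete, and has $S$ as its quotient by the first Nygaard ideal. These facts are already needed to state the theorem. No prismatic envelope is computed, and all rings are ordinary rings.

Several ingredients are not new. The lifting lemma and the relative Witt frame are due to Zink \cite{Zi}, with group-theoretic versions in \cite{BP,La21,Ba}. Our last section is essentially the deformation theory of Witt displays of \cite[\S 3]{BP}. We prove all of this in the form we need. The closest model for our proof of Theorem \ref{introcomp} is \cite[\S 11]{La18}, where Lau treats $\GL_n$ in characteristic $p$ using the surjection $A_{\mathrm{crys}}(S)\to W(S)$. The map $\rho$ appears in \cite[\S 5]{AL}, and in \cite[\S 5]{HP} it is shown to be a morphism of frames when $W(S)$ is $p$-torsion-free. A comparison with Witt displays on the nilpotent locus is also proved in \cite{GM}, within the derived theory. Our contribution is the elementary route to it through Lemmas \ref{rhoframe} and \ref{rhosurj}, and the resulting proof of Theorem \ref{intromain}.

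We do not treat the further results of \cite{HP} on rings that are not quasi-syntomic or on local Shimura varieties. For Dieudonn\'e theory without a nilpotence condition, see \cite{GM} and the sheared displays of Hoff and Lau \cite{HL}.

\subsection*{Structure of the Paper}

Section \ref{review} lists the general results that we quote. Section \ref{displays} recalls frames, windows and prismatic displays. Section \ref{lifting} proves the lifting lemma. Section \ref{witt} is the core of the paper and proves Theorem \ref{introcomp}. Section \ref{deformations} deduces Theorem \ref{intromain}. Appendix \ref{appendix} checks that the divided Frobenius of the display group is a homomorphism.

\subsection*{Notations and Conventions}

\begin{itemize}
\renewcommand\labelitemi{--}
\item Complete means complete and separated. A \emph{first-order thickening} is a surjection of rings whose kernel has square zero.
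\item The Frobenius lift of a $\delta$-ring is written $\sigma$. On $W(S)$ we also write it $F$. We write $V$ for the Verschiebung and $w_0:W(S)\to S$ for the projection.
\item For an ideal $K$ of a $\BZ_p$-algebra $A$, we put $G(K):=\Ker(G(A)\to G(A/K))$.
\item $P:=P_\mu$ is the parabolic subgroup of $G_{\BZ_q}$ defined by $\mu$, and $U:=U_{\mu^{-1}}$ is the opposite unipotent subgroup. We put $\Fg:=\Lie G$ and $\Fu:=\Lie U$. The projection $\Fg_{\BZ_q}\to\Fu$ along $\Lie P$ is denoted by $\pi$.
\item $c_t(g):=\mu(t)g\mu(t)^{-1}$. We use the following standard facts (see \cite[Appendix A]{BP} or \cite[\S 6]{La21}). Multiplication $U\times P\to G_{\BZ_q}$ is an open immersion. On $P$, the endomorphisms $c_t$ extend to $t\in\BA^1$, and $c_0$ is the projection to the centralizer of $\mu$. There is an isomorphism of groups $\exp:\Fu\to U$, inducing the identity on Lie algebras, with $c_t(\exp u)=\exp(t^{-1}u)$.
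\item A superscript $\sigma$, as in $\mu^\sigma$, $\Fu^\sigma$ or $c_t^\sigma$, denotes the twist by the Frobenius of $\BZ_q$. It can be ignored if $\mu$ is defined over $\BZ_p$. We omit it from $\exp$.
\end{itemize}

\section{Review of Quasi-Syntomic Rings and Prisms}\label{review}

Let $\QSyn$ be the quasi-syntomic site of \cite[\S 4]{BMS2}. Its objects are $p$-adically complete, and its covers are faithfully flat modulo every power of $p$. A quasi-syntomic ring is \emph{quasi-regular semiperfectoid} (\emph{qrsp}) if it is a quotient of a perfectoid ring. These rings form a site $\QRSP$.

\begin{pro}[{\cite[Lemmas 4.15, 4.16, 4.28, Proposition 4.31]{BMS2}, \cite[Lemma 3.14]{BMS1}}]\label{qsyn}
Quasi-syntomic covers are stable under $p$-completed base change, and a cover of a quasi-syntomic ring is quasi-syntomic. Every quasi-syntomic ring has a qrsp cover, and restriction identifies stacks on $\QSyn$ with stacks on $\QRSP$. A $p$-completely faithfully flat map of perfectoid rings is a quasi-syntomic cover.
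\end{pro}

\begin{pro}[{\cite[Propositions 7.2, 7.10, Theorem 12.2]{BS}}]\label{initial}
For a qrsp ring $S$ there is an initial prism $(\prism_S,\BI_S)$ with a map $S\to\prism_S/\BI_S$. It is $(p,\BI_S)$-adically complete. Put $\CN_S:=\sigma^{-1}(\BI_S)$. The map $S\to\prism_S/\BI_S$ is injective, and $\sigma$ induces an isomorphism from $\prism_S/\CN_S$ onto its image.
\end{pro}

We use this to identify $\prism_S/\CN_S$ with $S$, functorially in $S$.

\begin{pro}[{\cite[Lemma 2.34, Theorem 3.10, Lemma 4.8]{BS}}]\label{perfect}
If $R$ is perfectoid, then $\prism_R$ is a perfect $\delta$-ring and $\CN_R=(\xi)$ with $\delta(\xi)$ a unit. Conversely, let $B$ be a perfect $\delta$-ring and let $\xi\in B$ be such that $\delta(\xi)$ is a unit and $B$ is $(p,\xi)$-adically complete. Then $R:=B/\xi$ is perfectoid and $(\prism_R,\CN_R)=(B,(\xi))$, functorially in $B$.
\end{pro}

If $R\to S$ is a map from a perfectoid ring to a qrsp ring, we keep the name $\xi$ for the image of $\xi$ in $\CN_S$. By rigidity \cite[Lemma 3.5]{BS}, the ideal $\BI_S$ is generated by the non-zero-divisor $\sigma(\xi)$.

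\begin{pro}[{\cite{Jo}, \cite[Proposition 3]{Zi}}]\label{wittfacts}
Every ring map from a $\delta$-ring $A$ to a ring $S$ lifts along $w_0$ to a unique map of $\delta$-rings $A\to W(S)$. The $\delta$-structure of $W(S)$ satisfies $w_0(\delta(Vy))=w_0(y)$. If $S$ is $p$-adically complete, so is $W(S)$.
\end{pro}

\begin{pro}[{\cite[Tags 0ALJ, 09XJ, 0DYD, 09XI, 07M7]{St}}]\label{hensel}
Let $A$ be complete for an ideal $\Fm$, and let $K\subset\sqrt{\Fm}$ be an ideal. Then $(A,K)$ is Henselian. In particular, $K$ lies in the Jacobson radical, and $Y(A)\to Y(A/K)$ is surjective for every smooth affine $A$-scheme $Y$, and bijective if $Y$ is also \'etale.
\end{pro}

\section{Frames and \texorpdfstring{$(G,\mu)$}{(G,mu)}-Displays}\label{displays}

\subsection{Banal Windows}

We include in the definition of a frame two conditions that hold in all our examples.

\begin{dfn}\label{frame}
A \emph{frame} $\SF=(A,I,\sigma,\ds)$ consists of a $\BZ_q$-algebra $A$, an ideal $I$, a Frobenius lift $\sigma$ of $A$ compatible with that of $\BZ_q$, and a $\sigma$-linear map $\ds:I\to A$ whose image generates the unit ideal. Since $\sigma(x)\ds(y)=\sigma(y)\ds(x)$ for $x,y\in I$, there is a unique $\theta\in A$ with $\sigma=\theta\ds$ on $I$. We put
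\[
\Fm:=(p,\theta),\qquad \Fa:=pA+I,
\]
and we require that $\theta\in\Fa$ and that $A$ is $\Fm$-adically complete.

A \emph{morphism} $\kappa:\SF\to\SF'$ is a map of $\BZ_q$-algebras that commutes with $\sigma$, sends $I$ into $I'$, and satisfies $\ds'\kappa=v\cdot\kappa\ds$ for a unit $v\in A'$. The unit $v$ is unique, and $\kappa(\theta)=v\theta'$.
\end{dfn}

In every frame we have
\begin{equation}\label{ideals}
\sigma(\Fa)\subset\Fm\subset\Fa\subset\sqrt{\Fm}.
\end{equation}
Thus Proposition \ref{hensel} applies to all ideals contained in $\Fa$. In the following examples, it shows that the $\BZ_q$-algebra structure of $A/I$ lifts uniquely to $A$, and that the lift is compatible with $\sigma$ and with morphisms.

\begin{example}
For a $p$-adically complete $\BZ_q$-algebra $S$, the \emph{Witt frame} is $\SW(S):=(W(S),VW(S),F,V^{-1})$. Here $\theta=p$.
\end{example}

\begin{example}\label{nygaard}
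For every qrsp $\BZ_q$-algebra $S$, choose a generator $d$ of $\BI_S$. The \emph{Nygaard frame} is $\SA(S):=(\prism_S,\CN_S,\sigma,\sigma/d)$. Here $\theta=d$ is a unit multiple of $\sigma(\xi)=\xi^p+p\delta(\xi)$, so $\ds(\xi)$ is a unit and $\theta\in\Fa$. Whatever the choices of generators, a map $S\to T$ induces a morphism of frames $\SA(S)\to\SA(T)$. So $\SA$ is a functor.
\end{example}

The \emph{display group} $G^\mu(\SF)\subset G(A)$ is the preimage of $P(A/I)$. As $I$ lies in the Jacobson radical, each $k\in G^\mu(\SF)$ factors through the open subscheme $UP$. Hence $k=\exp(u)h$ for unique $u\in\Fu\otimes I$ and $h\in P(A)$. We set
\begin{equation}\label{Phi}
\Phi(k):=\exp(\ds u)\,c^\sigma_\theta(\sigma h)\in G(A),
\end{equation}
where $\ds u\in\Fu^\sigma\otimes A$ is defined by $\ds(y\otimes x)=\sigma(y)\otimes\ds(x)$. If $\theta$ is a non-zero-divisor, then $\Phi(k)=\mu^\sigma(\theta)\sigma(k)\mu^\sigma(\theta)^{-1}$. In all cases $\Phi$ is a homomorphism (Lemma \ref{homomorphism}), so $G^\mu(\SF)$ acts on $G(A)$ from the right by
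\[
X*k:=k^{-1}X\,\Phi(k).
\]
The objects of the quotient groupoid $[G(A):G^\mu(\SF)]$ are the \emph{banal windows} over $\SF$.

Let $\kappa$ be a morphism of frames with unit $v$. Formula \eqref{Phi} gives $\kappa(\Phi(k))=c^\sigma_v(\Phi(\kappa k))$. Therefore
\[
\kappa_*X:=\kappa(X)\mu^\sigma(v)
\]
satisfies $\kappa_*(X*k)=(\kappa_*X)*\kappa(k)$. This is compatible with composition of morphisms.

\begin{dfn}
An element $X\in G(A)$ is \emph{adjoint-nilpotent} if the Frobenius-linear operator $\nu_X:=\Ad(X)\circ\sigma\circ\pi$ on $\Fg\otimes_{\BZ_p}A/\Fm$ is nilpotent. The set of such elements is denoted by $G(A)^\circ$.
\end{dfn}

\begin{lem}\label{nilpotence}
The set $G(A)^\circ$ is stable under $G^\mu(\SF)$. If $\kappa:\SF\to\SF'$ is a morphism and $X$ is adjoint-nilpotent, so is $\kappa_*X$. The converse holds if the kernel of $A/\Fa\to A'/\Fa'$ is a nil ideal.
\end{lem}

\begin{proof}
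If $M_n$ is the matrix of $\nu_X^n$, then $M_{m+n}=M_m\sigma^m(M_n)$. If the entries of $M_n$ are nilpotent, this vanishes for large $m$. So nilpotence can be tested modulo any nil ideal of $A/\Fm$, and in particular modulo $\Fa$. The assertions on $\kappa$ follow, because $\nu_{\kappa_*X}$ is $v^{-1}$ times the base change of $\nu_X$.

Let $k=\exp(u)h$. Modulo $\Fa$ we have $k=h$ and $\Phi(k)=\exp(\ds u)\sigma(c_0h)$. The commutative group $U^\sigma$ acts trivially on $\Fu^\sigma$, and $\Ad(c_0h)\pi=\pi\Ad(h)$ because $\Fu$ is the lowest weight space. Hence $\nu_{X*k}=\Ad(h)^{-1}\nu_X\Ad(h)$ modulo $\Fa$.
\end{proof}

\subsection{Stacks of Displays}

For a presheaf of frames $\SF$ on a site, let $\Win(\SF)$ and $\Win^\circ(\SF)$ be the stacks associated with $[G(A):G^\mu(\SF)]$ and $[G(A)^\circ:G^\mu(\SF)]$.

\begin{dfn}
The stack $\CB$ of \emph{prismatic higher $(G,\mu)$-displays} is the stack $\Win(\SA)$ on $\QRSP/\BZ_q$, extended to $\QSyn/\BZ_q$ by Proposition \ref{qsyn}. Its substack of \emph{adjoint-nilpotent} objects is $\CB^\circ:=\Win^\circ(\SA)$. The stack of \emph{Witt $(G,\mu)$-displays} is $\Win(\SW)$ on $\QSyn/\BZ_q$.
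\end{dfn}

\begin{rmk}
This is the stack $\CB^{\mathrm{qsyn}}_{(G,\mu)}$ of \cite[\S 4]{HP}, with the twist $\mu^\sigma$ written out as in \cite{BP}. There the display group consists of those $k$ that send the functions of weight $i>0$ on $G$ into $\sigma^{-1}(\BI_S^i)$. Equivalently, $\mu^\sigma(d)\sigma(k)\mu^\sigma(d)^{-1}$ lies in $G(\prism_S)$. The functions of positive weight generate the ideal of $P$, so such a $k$ lies in $G^\mu(\SA(S))$. The converse follows from \eqref{Phi}.
\end{rmk}

The homomorphisms $G^\mu(\SA(T))\to P(T)$ attach to each $\CD\in\CB(S)$ a $P$-torsor $\SQ(\CD)$ over $S$. Let $\SM(\CD):=\SQ(\CD)\times^PG$. The \emph{Hodge filtration} of $\CD$ is the subtorsor $\SQ(\CD)\subset\SM(\CD)$, which we also regard as a section of $\SM(\CD)/P$. The same definition applies to Witt displays.

\section{The Lifting Lemma}\label{lifting}

The following is a form of Zink's unique lifting lemma.

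\begin{lem}\label{zink}
Let $\SF$ be a frame and $K\subset I$ an $\Fm$-adically closed ideal with $\ds(K)\subset K$. For $X\in G(A)^\circ$, the map $k\mapsto X*k$ is a bijection from $G(K)$ to the coset $G(K)X$.
\end{lem}

\begin{proof}
Put $\Psi(k):=X\Phi(k)X^{-1}$, so that $X*k=k^{-1}\Psi(k)X$. Writing $z=k^{-1}$, we must show that $\Psi$ preserves $G(K)$ and that for each $g\in G(K)$ the equation
\begin{equation}\label{fixed}
z=g\,\Psi(z)
\end{equation}
has exactly one solution in $G(K)$.

Let $K_n:=\Fa^nK$. By \eqref{ideals} we have $\ds(K_n)\subset\Fm^nK\subset K_n$, and so $\sigma(K_n)\subset\Fm^{n+1}K$. If $k=\exp(u)h$ lies in $G(K_n)$, then $u\in\Fu\otimes K_n$ and $h\in G(K_n)$. Thus $\Phi(k)\equiv\exp(\ds u)$ modulo $\Fm^{n+1}K$. This gives
\begin{equation}\label{contract}
\Psi(G(K_n))\subset G(\Fm^nK)\subset G(K_n).
\end{equation}
Since $K_n^2\subset K_{n+1}$, we have an embedding
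\[
G(K_n)/G(K_{n+1})\hookrightarrow(\Fg\otimes A/\Fa)\otimes_{A/\Fa}K_n/K_{n+1},
\]
and the same congruence shows that $\Psi$ acts on the source as the restriction of $\nu_X\otimes\ds$. Choose $N$ with $\nu_X^N=0$. Then $\Psi^N(G(K_n))\subset G(K_{n+1})$, and therefore
\begin{equation}\label{small}
\Psi^{nN+1}(G(K))\subset G(\Fm^nK)\qquad\text{for all }n\geq0.
\end{equation}

Next, $G(K)$ is complete for the normal subgroups $G(\Fm^nK)$. As $G$ is affine, it suffices to see that $A=\varprojlim A/\Fm^nK$, that is, that every series $\sum_{i\geq n}x_i$ with $x_i\in\Fm^iK$ has its sum in $\Fm^nK$. Take generators $e_1,\dots,e_r$ of $\Fm^n$ and write $x_i=\sum_je_jy_{ij}$ with $y_{ij}\in\Fm^{i-n}K$. Each $\sum_iy_{ij}$ converges to an element of the closed ideal $K$, as required.

By \eqref{contract}, $\Psi$ is continuous for this topology. By \eqref{small}, the product $g\,\Psi(g)\,\Psi^2(g)\cdots$ converges, and it solves \eqref{fixed}. Any solution satisfies $z=g\,\Psi(g)\cdots\Psi^{m-1}(g)\,\Psi^m(z)$ for all $m$, so it equals this product.
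\end{proof}

\begin{pro}\label{invariance}
Let $\kappa:\SF\to\SF'$ be a morphism of presheaves of frames on a site. Assume that $A/I\to A'/I'$ is an isomorphism and that $A\to A'$ is locally surjective. Then $\Win^\circ(\SF)\to\Win^\circ(\SF')$ is an equivalence.
\end{pro}

\begin{proof}
Over each object of the site, $K:=\Ker\kappa$ is contained in $I$ and is stable under $\ds$. It is closed, since $\kappa(\Fm)\subset\Fm'$ and $A'$ is separated.

A point of $G(A')$ has finitely many coordinates. So it lies locally in $G(A/K)$, and then it lifts to $G(A)$ by Proposition \ref{hensel}. The preimage of $G^\mu(\SF')$ under $\kappa$ is $G^\mu(\SF)$, and the preimage of $G(A')^\circ$ under $\kappa_*$ is $G(A)^\circ$ by Lemma \ref{nilpotence}. Hence both
\[
\kappa:G^\mu(\SF)\to G^\mu(\SF')\qquad\text{and}\qquad\kappa_*:G(A)^\circ\to G(A')^\circ
\]
are locally surjective. In particular, our functor is locally essentially surjective.

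Let $X,Y\in G(A)^\circ$ and let $k'\in G^\mu(\SF')$ satisfy $(\kappa_*X)*k'=\kappa_*Y$. Locally, choose a lift $k$ of $k'$. Then $Y\in G(K)(X*k)$. By Lemma \ref{zink}, exactly one element of $kG(K)$, which is the set of all lifts of $k'$, carries $X$ to $Y$. So the functor induces isomorphisms on sheaves of morphisms, and it is an equivalence of stacks.
\end{proof}

\section{Comparison of Prismatic and Witt Displays}\label{witt}

For a qrsp ring $S$, let
\[
\rho:\prism_S\to W(S)
\]
be the map of $\delta$-rings lifting $\prism_S\to\prism_S/\CN_S=S$. It is natural in $S$, and it sends $\CN_S$ into $VW(S)$.

\begin{lem}\label{rhoframe}
Let $\xi\in\CN_S$ be as in Section \ref{review}, and write $\rho(\xi)=V(v)$. Then $v$ is a unit, and
\[
\rho(x)=V\big(v\,\rho(\sigma(x)/\sigma(\xi))\big)\qquad\text{for all }x\in\CN_S.
\]
In particular, if $S$ is a $\BZ_q$-algebra, then $\rho$ is a morphism of frames $\SA(S)\to\SW(S)$.
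\end{lem}

\begin{proof}
The element $w_0(v)=w_0(\delta(Vv))$ is the image in $S$ of the unit $\delta(\xi)$. As $VW(S)$ lies in the Jacobson radical, $v$ is a unit.

Let $\bar\rho:\prism_S\to W(\prism_S/\BI_S)$ be the map of $\delta$-rings lifting the projection. By Proposition \ref{initial}, $W(S)$ is a subring of $W(\prism_S/\BI_S)$. The maps of $\delta$-rings $\rho$ and $\bar\rho\sigma$ both lift the reduction of $\sigma$ modulo $\BI_S$. Hence
\[
\rho=\bar\rho\sigma=F\bar\rho.
\]
If $\sigma(x)=\sigma(\xi)y$, it follows that
\[
\rho(x)=\bar\rho(\sigma(\xi))\,\bar\rho(y)=V(v)\,\bar\rho(y)=V(v\,F\bar\rho(y))=V(v\,\rho(y)).\qedhere
\]
\end{proof}

For rings of integers of perfectoid fields, surjectivity of $\rho$ is obtained in \cite[Lemma 3.23]{BMS1} under an assumption of spherical completeness. The cover in the next lemma plays the role of a spherically complete extension.

\begin{lem}\label{rhosurj}
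Let $S$ be qrsp and $y\in W(S)$. There is a quasi-syntomic cover $S\to T$, with $T$ qrsp, such that the image of $y$ in $W(T)$ lies in $\rho(\prism_T)$.
\end{lem}

\begin{proof}
Choose a surjection $R\onto S$ with $R$ perfectoid, and lift $y$ to $y_0\in W(R)$. Put $A:=\prism_R$, so that $R=A/\xi$ and $\rho(\xi)=V(v)$ with $v$ a unit. Since $A\to R$ is surjective, we can choose $a_n\in A$ and $y_{n+1}\in W(R)$ inductively such that
\begin{equation}\label{recW}
y_n=\rho(a_n)+V(v\,y_{n+1})\qquad(n\geq0).
\end{equation}
We will adjoin to $A$ a solution of the system
\begin{equation}\label{recA}
x_n=a_n+\xi\,\sigma^{-1}(x_{n+1})\qquad(n\geq0).
\end{equation}

Let $C_n$ be the free perfect $\delta$-ring over $A$ on one variable $x_n$. It is the colimit over $m$ of the free $\delta$-rings over $A$ on $\sigma^{-m}(x_n)$. These are polynomial rings over $A$ \cite[Lemma 2.11]{BS}, so $C_n$ is faithfully flat over $A$. Equation \eqref{recA} defines maps $C_n\to C_{n+1}$. The colimit $C:=\varinjlim C_n$ is again a perfect $\delta$-ring that is faithfully flat over $A$.

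Let $B$ be the $(p,\xi)$-adic completion of $C$. It is a $\delta$-ring \cite[Lemma 2.17]{BS}, and it is perfect because $(p,\sigma(\xi))=(p,\xi^p)$ defines the same topology as $(p,\xi)$. By Proposition \ref{perfect}, the ring $\tilde R:=B/\xi$ is perfectoid and $\prism_{\tilde R}=B$. Moreover $\tilde R$ is the $p$-adic completion of the faithfully flat $R$-algebra $C/\xi$, and $R$ has bounded $p^\infty$-torsion. So $R\to\tilde R$ is $p$-completely faithfully flat. By Proposition \ref{qsyn}, the ring $T:=S\hat\otimes_R\tilde R$ is a quasi-syntomic cover of $S$. It is a quotient of $\tilde R$, hence qrsp.

Applying $\rho:B\to W(\tilde R)$ to \eqref{recA} gives
\[
\rho(x_n)=\rho(a_n)+V(v)\,\rho(\sigma^{-1}x_{n+1})=\rho(a_n)+V(v\,\rho(x_{n+1})).
\]
By \eqref{recW}, the differences $e_n:=\rho(x_n)-y_n$ satisfy $e_n=V(ve_{n+1})$. Hence $e_0$ lies in $\bigcap_mV^mW(\tilde R)=0$. So the image of $x_0$ in $\prism_T$ is a preimage of $y$.
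\end{proof}

\begin{thm}\label{comparison}
The map $\rho$ induces an equivalence $\CB^\circ\to\Win^\circ(\SW)$ of stacks on $\QSyn/\BZ_q$, which preserves Hodge filtrations.
\end{thm}

\begin{proof}
By Lemmas \ref{rhoframe} and \ref{rhosurj}, Proposition \ref{invariance} applies to $\rho:\SA\to\SW$ on $\QRSP/\BZ_q$. The equivalence extends to $\QSyn/\BZ_q$ by Proposition \ref{qsyn}. It preserves Hodge filtrations because $\rho$ lifts the identity of $S$.
\end{proof}

\section{Deformations along First-Order Thickenings}\label{deformations}

A thickening does not change the \'etale site, so we first show that Witt displays are banal \'etale locally. The functors $T\mapsto G(W(T))$ and $T\mapsto G^\mu(\SW(T))$ are represented by affine schemes, hence are sheaves on $\QSyn/\BZ_q$. A Witt display is therefore a $G^\mu(\SW)$-torsor $E$ with an equivariant map $E\to G(W(-))$.

\begin{lem}\label{etale}
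Every $G^\mu(\SW)$-torsor $E$ over a quasi-syntomic $\BZ_q$-algebra $S$ becomes trivial over a $p$-completely \'etale cover of $S$.
\end{lem}

\begin{proof}
Let $H$ be a smooth affine group scheme over $\BZ_q$. By faithfully flat descent modulo each $p^m$, a quasi-syntomic $H$-torsor over a ring $T$ is represented by a compatible system of $H$-torsors over the rings $T/p^m$. By smoothness, it is trivial as soon as it is trivial over $T/p$.

Let $\Gamma_n(T)\subset G(W_n(T))$ be the preimage of $P(T)$, and let $E_n$ be the $\Gamma_n$-torsor induced by $E$. Then $E=\varprojlim E_n$. As $\Gamma_1=P$, the torsor $E_1$ is trivial over an \'etale cover of $S/p$. So it is trivial over the corresponding $p$-completely \'etale cover $T$ of $S$.

The map $\Gamma_{n+1}\to\Gamma_n$ is surjective by Proposition \ref{hensel}. Its kernel is the affine group scheme of finite presentation $H_n:=\Ker(G(W_{n+1}(-))\to G(W_n(-)))$. This group is smooth. Indeed, $G$ is smooth, and for a first-order thickening $\Lambda\onto\Lambda_0$ the map
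\[
W_{n+1}(\Lambda)\to W_n(\Lambda)\times_{W_n(\Lambda_0)}W_{n+1}(\Lambda_0)
\]
is again a first-order thickening. In characteristic $p$, the kernel of $W_{n+1}\to W_n$ has square zero and is isomorphic to $\BG_a$. So the special fiber of $H_n$ is a power of $\BG_a$, and all $H_n$-torsors over $T$ are trivial. It follows that the maps $E_{n+1}(T)\to E_n(T)$ are surjective, and $E(T)\neq\emptyset$.
\end{proof}

We also need Zink's relative frame, which is very simple in the square-zero case.

\begin{example}\label{relative}
Let $T'\onto T$ be a first-order thickening of $p$-adically complete $\BZ_q$-algebras, with kernel $J$. For $a,b\in J$ and $y\in W(T')$, the Teichm\"uller lifts satisfy
\[
[a]+[b]=[a+b],\qquad y[a]=[w_0(y)a],\qquad F[a]=0.
\]
So the kernel of $W(T')\to T$ is the direct sum of ideals $[J]\oplus VW(T')$. The map $\ds([a]+Vy):=y$ on this kernel is $F$-linear and satisfies $p\ds=F$. This defines a frame $\SW(T'/T)$ with ring $W(T')$, together with morphisms
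\[
\SW(T')\to\SW(T'/T)\to\SW(T).
\]
\end{example}

Let $f:S'\onto S$ be a first-order thickening of quasi-syntomic $\BZ_q$-algebras. A \emph{deformation} of $\CD\in\CB(S)$ along $f$ is an object $\CD'\in\CB(S')$ with an isomorphism $\CD'_S\cong\CD$.

\begin{thm}\label{main}
Let $\CD\in\CB^\circ(S)$. There is a $G$-torsor $\SM_f(\CD)$ over $S'$ lifting $\SM(\CD)$, with the following properties.
\begin{enumerate}
\item For every deformation $\CD'$ of $\CD$ there is a canonical isomorphism $\SM(\CD')\cong\SM_f(\CD)$ of lifts of $\SM(\CD)$.
\item Deformations of $\CD$ have no non-trivial automorphisms, and $\CD'\mapsto\SQ(\CD')$ is a bijection from their isomorphism classes to the set of $P$-subtorsors of $\SM_f(\CD)$ that lift $\SQ(\CD)$.
\end{enumerate}
All of this is natural in $\CD$ and in the thickening $f$.
\end{thm}

\begin{proof}
For a quasi-syntomic $S'$-algebra $T'$ that is a cover of $S'$ or is $p$-completely \'etale over $S'$, write $T:=T'\hat\otimes_{S'}S$. The map $T'\to T$ is surjective, and its kernel is the closure of $(\Ker f)T'$. So it is a first-order thickening.

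Every deformation $\CD'$ is adjoint-nilpotent. Indeed, over some qrsp cover $T'$ it is represented by an element $X'$. The image of $X'$ over $T$ represents $\CD_T$, and adjoint-nilpotence descends along covers and along $T'\onto T$ by Lemma \ref{nilpotence}. By Theorem \ref{comparison}, applied to $S'$ and to $S$, we may therefore replace $\CD$ and its deformations by adjoint-nilpotent Witt displays.

By Lemma \ref{etale}, Witt displays over $S'$ and over $S$ can be computed on the sites of $p$-completely \'etale algebras. The functor $T'\mapsto T$ identifies these two sites, as both are equivalent to the site of \'etale $S/p$-algebras. On this one site, Example \ref{relative} gives presheaves of frames $\SF'\to\tilde\SF\to\SF$ with values $\SW(T')\to\SW(T'/T)\to\SW(T)$. The groupoid of deformations is the fiber over $\CD$ of the composite
\[
\Win^\circ(\SF')\longrightarrow\Win^\circ(\tilde\SF)\longrightarrow\Win^\circ(\SF)
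\]
on global sections. Put $\Gamma':=G^\mu(\SF')$ and $\tilde\Gamma:=G^\mu(\tilde\SF)$.

The second arrow is an equivalence by Proposition \ref{invariance}. So $\CD$ lifts, uniquely up to unique isomorphism, to a $\tilde\Gamma$-torsor $\tilde E$ with an equivariant map to the sheaf $T'\mapsto G(W(T'))^\circ$. Using $w_0:\tilde\Gamma(T')\to G(T')$, we define
\[
\SM_f(\CD):=\tilde E\times^{\tilde\Gamma}G.
\]

The source and the target of the first arrow are the quotients of this same sheaf by $\Gamma'$ and by $\tilde\Gamma\supset\Gamma'$. Hence the groupoid of deformations of $\CD$ is equivalent to the set of $\Gamma'$-subtorsors $E'\subset\tilde E$, that is, to the set of global sections of $\tilde E/\Gamma'$. If $\CD'$ corresponds to $E'$, then $\SM(\CD')=E'\times^{\Gamma'}G=\SM_f(\CD)$, which proves (1). Its Hodge filtration is the image of $E'$ under the map
\begin{equation}\label{period}
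\tilde E/\Gamma'\longrightarrow\tilde E\times^{\tilde\Gamma}(G/P)=\SM_f(\CD)/P.
\end{equation}

Let $Z(T')\subset(G/P)(T')$ be the set of points that reduce to the base point in $(G/P)(T)$. The group $\tilde\Gamma(T')$ acts on $Z(T')$, and the stabilizer of the base point is $\Gamma'(T')$. Every point of $Z(T')$ lies in the open cell $U\subset G/P$. So it is $\exp(u)$ for some $u\in\Fu\otimes\Ker(T'\to T)$, and lifting $u$ to $\Fu\otimes W(T')$ shows that the action is transitive. Thus $\tilde\Gamma/\Gamma'=Z$. It follows that \eqref{period} is an isomorphism onto $\tilde E\times^{\tilde\Gamma}Z$, which is the sheaf of sections of $\SM_f(\CD)/P$ that lift $\SQ(\CD)$. This proves (2).

Naturality holds because all the morphisms of frames that we used are natural in $f$.
\end{proof}

\begin{rmk}
If $\CD$ is banal, so is its Witt display, and the representing element of $G(W(S))$ lifts to $G(W(S'))$. Then $\tilde E$ is trivial, and the deformations of $\CD$ are classified by
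\[
Z(S')=\big(G(S')\times_{G(S)}P(S)\big)/P(S')\cong\Fu\otimes_{\BZ_q}\Ker f.
\]
This is the set that appears in \cite[Proposition 7.5]{HP}. As there, a deformation of the Hodge filtration means a lift of a point of the flag variety of a \emph{fixed} lift of the $G$-torsor. One has to fix that lift, since any two lifts of $\SQ(\CD)$ are isomorphic as abstract $P$-torsors.
\end{rmk}

\appendix

\section{The Divided Frobenius of the Display Group}\label{appendix}

The following fact is well known (cf.\ \cite[\S 3.1]{BP} and \cite{La21}), and it is obvious when $\theta$ is a non-zero-divisor. Our Witt rings may have $p$-torsion, so we include a proof that works for every frame.

\begin{lem}\label{homomorphism}
The map $\Phi:G^\mu(\SF)\to G(A)$ of \eqref{Phi} is a homomorphism.
\end{lem}

\begin{proof}
The definition gives $\Phi(\exp(u)\,k\,h)=\Phi(\exp u)\Phi(k)\Phi(h)$ for $u\in\Fu\otimes I$, $k\in G^\mu(\SF)$ and $h\in P(A)$. So it suffices to show that $\Phi(h\exp u)=\Phi(h)\Phi(\exp u)$.

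Let $\Omega\subset P\times\Fu$ be the affine open subscheme on which $h\exp(u)\in UP$. The $U$-component of $h\exp(u)$ is trivial along $u=0$, so its coordinates lie in the ideal generated by those of $u$. Hence there are morphisms $a:\Omega\to\mathrm{End}(\Fu)$ and $b:\Omega\to P$ with
\[
h\exp(u)=\exp\big(a(h,u)u\big)\,b(h,u).
\]
Substituting $u=ty$ and applying $c_t$, we get
\[
c_t(h)\exp(y)=\exp\big(a(h,ty)y\big)\,c_t\big(b(h,ty)\big)
\]
for invertible $t$. Both sides are defined on the open subscheme of $P\times\Fu\times\BA^1$ where $(h,ty)\in\Omega$. As $t$ is a non-zero-divisor there, the identity holds on all of this subscheme.

Now let $h\in P(A)$ and $u\in\Fu\otimes I$, so that $(h,u)\in\Omega(A)$ and $\sigma u=\theta\ds u$. Evaluate the Frobenius twist of the last identity at $(\sigma h,\ds u,\theta)$. The left side is $\Phi(h)\Phi(\exp u)$. Since $\sigma(a(h,u))\ds u=\ds(a(h,u)u)$, the right side is $\Phi(h\exp u)$.
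\end{proof}

\begin{thebibliography}{BMS19}

\bibitem[AL23]{AL} J. Ansch\"utz and A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi \textbf{11} (2023), e2.

\bibitem[Bar22]{Ba} S. Bartling, \emph{$\mathcal G$-$\mu$-displays and local shtuka}, arXiv:2206.13194.

\bibitem[BMS18]{BMS1} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BMS19]{BMS2} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BS22]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[B\"ul08]{Bu} O. B\"ultel, \emph{PEL moduli spaces without $\mathbb C$-valued points}, arXiv:0808.4091.

\bibitem[BP20]{BP} O. B\"ultel and G. Pappas, \emph{$(G,\mu)$-displays and Rapoport--Zink spaces}, J. Inst. Math. Jussieu \textbf{19} (2020), 1211--1257.

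\bibitem[GM24]{GM} Z. Gardner and K. Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.

\bibitem[HP24]{HP} S. M. H. Hedayatzadeh and A. Partofard, \emph{Deformations of prismatic higher $(G,\mu)$-displays over quasi-syntomic rings}, arXiv:2402.12879.

\bibitem[HL26]{HL} M. Hoff and E. Lau, \emph{Sheared displays and $p$-divisible groups}, arXiv:2601.12565.

\bibitem[Ito23]{It} K. Ito, \emph{Deformation theory for prismatic $G$-displays}, arXiv:2306.05361.

\bibitem[Joy85]{Jo} A. Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

\bibitem[Lau18]{La18} E. Lau, \emph{Divided Dieudonn\'e crystals}, arXiv:1811.09439.

\bibitem[Lau21]{La21} E. Lau, \emph{Higher frames and $G$-displays}, Algebra Number Theory \textbf{15} (2021), 2315--2355.

\bibitem[Mes72]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

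\bibitem[Sta]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Zin02]{Zi} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002), 127--248.

\end{thebibliography}

\end{document}
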